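\documentclass[aps,prl,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathsf{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Can the Ising spin glass have a perturbative replica symmetric
phase in any dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A local form of the spin inversion symmetry is combined with a new exact
inequality for free energy fluctuations in the nearest neighbor Gaussian
Ising spin glass. Let the symmetry be broken by random fields on a
fraction $\rho\to0$ of the sites. We prove, in any dimension $d$ and at
any positive temperature, that a nonzero order parameter makes {\em every\/}
moment of the connected spin and bond correlations nonsummable. None of
these moments can decay uniformly faster than $r^{1-d}$. In particular the
fourth moment diverges, whereas it is a finite bubble for $d>4$ in a
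replica symmetric theory, even a massless one. A droplet phase must
therefore lie beyond the reach of the replica symmetric loop expansion.
\end{abstract}

\maketitle

Replica field theory describes the short ranged Ising spin glass \cite{EA}
by expanding about a mean field solution. The replica symmetric (RS)
solution \cite{SK} has a replicon mode of negative mass below $T_c$
\cite{AT}, and this led to the replica symmetry breaking (RSB) theory of
Parisi \cite{MPV}. The droplet theory \cite{FH86,BM86,FH88} retains instead
a single pair of pure states. It has long been asked whether fluctuations
in a finite dimension $d$ can repair the RS solution, and several ways of
doing so have been proposed \cite{BM79,Cirano,Moore}.

The most systematic test is due to Temesv\'ari. He derived Ward-like
identities from the freedom to invert the spins of any group of replicas,
and deduced that the RS phase is unstable just below $T_c$ for $d>8$
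\cite{T05}. He later summed the one-loop terms left open for $6<d<8$ and
$d\lesssim6$, finding a negative replicon mass there too \cite{T07}. These
conclusions concern the vicinity of $T_c$ and the first order of the loop
expansion. They leave room for an RS phase at lower temperatures, or for
one recovered by resummation \cite{Moore}. On the rigorous side, RSB in a
Gaussian field has recently been established on limited length scales as
$d\to\infty$ \cite{ALMP}, but this does not control large distances at
fixed $d$.

In this letter we obtain a constraint which is valid for all $d$ and
throughout the ordered phase. Its proof uses neither replicas nor an
expansion. On a periodic hypercubic lattice of side $L$ we take
\begin{equation}\label{H}
-\beta\mathcal H=\sum_f K_fS_f+\sum_x\eta_xK_xS_x\,,
\end{equation}
where $S_x=\pm1$ and $S_f=S_xS_y$ for a nearest neighbor bond $f=(xy)$.
The $K$'s are independent Gaussians with zero mean and variance $\beta^2$,
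$0<\beta<\infty$. Independently, each $\eta_x$ is $1$ with probability
$\rho\le1/2$ and $0$ otherwise. The second term is the symmetry breaking
field, which is removed by letting $\rho\to0$. Writing $\E$ for the disorder
average and $A$, $B$ for sites or bonds, we put $q=\E\av{S_x}^2$ and
$C_{AB}=\av{S_AS_B}-\av{S_A}\av{S_B}$. For an integer $p\ge2$, and with
$R=\lceil1/\rho\rceil$, we define
\begin{align}
\chi^{\rm s}_p&=\sum_{y:\,0<|y-x|\le R}\E|C_{xy}|^p\,,\notag\\
\chi^{\rm b}_p&=\sum_{g:\,0<|g-f|\le R}\E|C_{fg}|^p\,.\label{chi}
\end{align}
Distances are taken in the maximum norm, between midpoints in the case of
bonds.

All limits below are along an arbitrary sequence of pairs $(\rho,L)$ with
$\rho\to0$ and $L>2R$.\footnote{The sums in Eq.~(\ref{chi}) have finitely
many terms, so the usual order of limits, with $L\to\infty$ taken first, is
included.} The sequence is called {\em ordered\/} if $q\to q_0>0$, and
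{\em clustering\/} if
\[
\lim_{|y|\to\infty}\ \limsup_{\rho\to0}\ \E\,C_{0y}^2=0\,.
\]
It is called {\em two-state\/} if $\av{S_f}$ is asymptotically fixed by the
nearby bonds: for each $\epsilon>0$ there is a function $e$ of the $K_g$'s in
a fixed finite neighborhood of $f$ with
$\limsup\E|\av{S_f}-e|\le\epsilon$. This holds when the limiting Gibbs
states are mixtures of one pair of pure states related by spin inversion, as
in the droplet picture. Throughout, $\kappa$ stands for a positive constant
which depends only on $d$, $\beta$ and $p$, and may change from line to line.

We shall prove the following for every $d$, $\beta$ and $p$.

(i) {\em Along any ordered sequence,\/}
$\chi^{\rm s}_p+\chi^{\rm b}_p\to\infty$.

(ii) {\em If the sequence is also clustering, then\/}
\begin{equation}\label{main}
\liminf\ \rho\,(\chi^{\rm s}_p+\chi^{\rm b}_p)>0\,.
\end{equation}

(iii) {\em If it is moreover two-state, the spins suffice:\/}
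\begin{equation}\label{twostate}
\liminf\ \rho\,\chi^{\rm s}_p\ \ge\ q_0^{4p-2}/\kappa\,.
\end{equation}

\noindent A bound $\E|C_{AB}|^p=o(r^{1-d})$ for spin pairs and bond pairs at
distance $r$, uniform along the sequence, would imply clustering and
contradict (\ref{main}). Hence no such bound holds in an ordered phase,
however large $p$ is.

The symmetry we need is that of Ref.~\cite{T05}, applied inside a finite
region and with the help of the disorder. Take a cube $\Omega$ of $R^d$
sites, and color each site carrying a field red or blue by a fair coin. Let
$\Gamma_1$ consist of the bonds with exactly one end in $\Omega$ together
with the red fields in $\Omega$, and let $\Gamma_2$ consist of the blue fields
in $\Omega$. Changing the sign of all couplings in $\Gamma_1\cup\Gamma_2$ is
equivalent to inverting the spins in $\Omega$, so it reverses $\av{S_x}$ for
every $x\in\Omega$.

This change can be made continuously. With independent copies $\hat K_A$,
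we first rotate the couplings of $\Gamma_1$,
\[
K_A(s)=K_A\cos s+\hat K_A\sin s\,,\qquad0\le s\le\pi\,,
\]
and then rotate those of $\Gamma_2$ in the same way for $\pi\le s\le2\pi$. At
each $s$ the disorder has its original distribution. For $F=\ln Z$ we have
$dF/ds=\sum_{A\in\Gamma_i}\dot K_A\av{S_A}$, where the $\dot K_A(s)$ are
independent Gaussians of variance $\beta^2$, independent also of the couplings
at $s$. The mean number of rotated couplings is at most
$2dR^{d-1}+\rho R^d\le(2d+1)\rho R^d$. Therefore two systems (unprimed and
primed) in the same half of the path, an angle $\sigma$ apart, satisfy
\begin{equation}\label{V}
V\equiv\E\,(F-F')^2\le\kappa\,\sigma^2\rho R^d\,.
\end{equation}
Upper bounds of this kind are well known \cite{FH88,CGG}, and spin inversion
was combined with Gaussian perturbations of the disorder, at zero temperature,
in Ref.~\cite{Chatterjee}.

The new ingredient is a {\em lower\/} bound on $V$. Consider any two finite
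Ising systems which share the couplings $K_A$ of a set $\mathcal P$ of terms,
called probes. Each such $K_A$ multiplies a variable $S_A=\pm1$. The set
$\mathcal P$ and the rest of the two Hamiltonians may be random; given these,
the probe couplings are independent centered Gaussians of variance $\beta^2$.
Let $m_A$ be the value of $\av{S_A}$ when $K_A$ is set to zero, and put
$\delta_A=m_A-m'_A$. Let $c_{AB}$ be the value of $C_{AB}$ when both $K_A$ and
$K_B$ are set to zero. With $k=2p-1$ and sums over $\mathcal P$, define
\[
X=\E\sum_A\delta_A^{2k}\,,\qquad
Y=\E\sum_{A\ne B}\big(|c_{AB}|^p+|c'_{AB}|^p\big)\,.
\]
We claim that
\begin{equation}\label{ineq}
X^2\le\kappa\,V\,(X+Y)\,,
\end{equation}
and consequently $X\le\kappa\,(V+\sqrt{VY})$. The point is that only the $p$th
power of the correlations enters, with $p$ at our disposal. This is possible
because thermal averages are rational functions of $\tanh K_A$ while the free
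energy is logarithmic, so that a test function can be orthogonal to the former
without being orthogonal to the latter.

To prove (\ref{ineq}), put $t=\tanh K_A$. Its probability density $\nu(t)$ is
bounded below on $I=[-\frac12,\frac12]$. Let
\[
w(t)=(\tfrac14-t^2)^k\,,\quad
P_A(t)=\big[(1+m_At)(1+m'_At)\big]^{p-1},
\]
and define
\begin{equation}\label{psi}
\psi_A=(-1)^p\,\delta_A^k\,P_A(t)\,\frac{w^{(k)}(t)}{\nu(t)}
\qquad(t\in I)\,,
\end{equation}
with $\psi_A=0$ for $t\notin I$. The derivatives of $w$ of order less than $k$
vanish at the ends of $I$. We may thus integrate by parts $k$ times without
boundary terms, and $w^{(k)}$ is orthogonal on $I$ to all polynomials of degree
at most $k-1=2p-2$.

We first average over $t$ alone, dropping the index $A$. The dependence of the
free energy difference on $t$ is
\[
F-F'=\text{const}+\ln\frac{1+mt}{1+m't}
=\text{const}+\int_{m'}^m\frac{t\,dz}{1+zt}\,.
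\]
By polynomial division, $tP(t)/(1+zt)$ equals a polynomial in $t$ of degree at
most $2p-2$ plus
\[
-\frac{[(z-m)(z-m')]^{p-1}}{z^k\,(1+zt)}\,.
\]
Since $k$ is odd, it follows that
\[
\frac{d^k}{dt^k}\big[P\,(F-F')\big]
=k!\int_{m'}^m\frac{[(z-m)(z-m')]^{p-1}}{(1+zt)^{k+1}}\,dz\,.
\]
Integration by parts now gives
\begin{align}
\E_t\,\psi(F-F')
&=k!\,\delta^k\!\int_I\!dt\,w\!\int_{m'}^m\!dz\,
\frac{[(m-z)(z-m')]^{p-1}}{(1+zt)^{k+1}}\notag\\
&\ge\delta^{2k}/\kappa\,.\label{signal}
\end{align}
Here we used $0<1+zt\le\frac32$ and the fact that the $z$ integral of the
numerator is $\delta^k\,[(p-1)!]^2/k!$. Directly from (\ref{psi}), we also have
$\E_t\psi^2\le\kappa\,\delta^{2k}$.

Next take two different probes, with $t=\tanh K_A$ and $\tilde t=\tanh K_B$
both in $I$. Let $a$ and $b$ be the averages of $S_A$ and $S_B$ at
$K_A=K_B=0$, and write
\[
c=c_{AB}\,,\qquad u=\frac{t}{1+at}\,,\qquad
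v=\frac{\tilde t}{1+b\tilde t}\,.
\]
All of $|c|$, $|u|$ and $|v|$ are at most $1$. Restoring one coupling at a time
gives
\begin{align*}
m_A&=a+cv\,,&1+m_At&=(1+at)(1+cuv)\,,\\
m_B&=b+cu\,,&1+m_B\tilde t&=(1+b\tilde t)(1+cuv)\,,
\end{align*}
and the same relations hold with primes. Hence
\[
\delta_A^k\delta_B^kP_AP_B
=\big[(1+at)(1+a't)\big]^{p-1}\,Q(cu,c'u')\,,
\]
where $Q$ is a polynomial whose coefficients do not depend on $t$. Its degree
and its coefficients are bounded by $\kappa$.

A monomial $(cu)^i(c'u')^j$ with $i,j\le p-1$ contributes a polynomial in $t$
of degree at most $2p-2$, which is annihilated by the integration against
$w^{(k)}(t)$. Every other monomial is at most $|c|^p+|c'|^p$ in absolute value.
Therefore
\begin{equation}\label{offdiag}
\big|\E_{t,\tilde t}\,\psi_A\psi_B\big|
\le\kappa\,\big(|c_{AB}|^p+|c'_{AB}|^p\big)\,.
\end{equation}
For $\Psi=\sum_A\psi_A$ we have thus found $\E\,\Psi(F-F')\ge X/\kappa$ and
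$\E\,\Psi^2\le\kappa(X+Y)$. The Cauchy--Schwarz inequality completes the proof
of (\ref{ineq}).

We apply this inequality twice to the pair of systems in Eq.~(\ref{V}). From now
on $x$ is a uniformly random site of $\Omega$, and $\E$ includes the average over
it. Any fixed neighborhood of $x$ lies in $\Omega$ with probability $1-O(1/R)$.
For bounded quantities, $U\simeq U'$ means $\E|U-U'|\to0$.

First, let the probes be the bonds with both ends in $\Omega$, whose number is
between $R^d/2$ and $dR^d$. Restoring two couplings changes the connected
correlation to
\[
C_{fg}=\frac{c_{fg}\,(1-t^2)(1-\tilde t^2)}
{[(1+at)(1+b\tilde t)+c_{fg}\,t\tilde t\,]^2}\,,
\]
so $|c_{fg}|\le9|C_{fg}|$ for $t,\tilde t\in I$. As $c_{fg}$ is independent of
$t$ and $\tilde t$, we get
\begin{equation}\label{cC}
\E|c_{fg}|^p\le\kappa\,\E|C_{fg}|^p\,.
\end{equation}
Thus $Y\le\kappa R^d\chi^{\rm b}_p$, and Eqs.~(\ref{V}) and (\ref{ineq}) yield
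\begin{equation}\label{bond}
R^{-d}\sum_{f\subset\Omega}\E\,\delta_f^{2k}
\le\kappa\Big(\rho+\sqrt{\rho\chi^{\rm b}_p}\,\Big)\,.
\end{equation}
Furthermore, $\av{S_f}=(m_f+t)/(1+m_ft)$ gives
\begin{equation}\label{lip}
|\av{S_f}-\av{S_f}'|\le e^{2|K_f|}\,|\delta_f|\,,
\end{equation}
with $K_f$ independent of $\delta_f$. If $\rho\chi^{\rm b}_p\to0$, we conclude
that
\begin{equation}\label{cong}
\av{S_f}\simeq\av{S_f}'
\end{equation}
for every bond $f$ at a fixed position relative to $x$. Equation (\ref{cong})
also holds for a two-state sequence, without any condition on $\chi^{\rm b}_p$,
because the two systems share the bonds inside $\Omega$.

Second, let the probes be the fields in $\Omega$ of the color which is
{\em not\/} being rotated. A site is a probe with probability $\rho/2$,
independently of its $\delta_x$, so $X=\frac12\rho R^d\,\E\,\delta_x^{2k}$.
Likewise $c_{yz}$ is independent of the $\eta$'s and colors at $y$ and $z$, and it
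equals $C_{yz}$ when $\eta_y=\eta_z=0$, an event of probability at least
$\frac14$. Thus $Y\le\kappa\rho^2R^d\chi^{\rm s}_p$. Finally, $\delta_x$ equals
$\av{S_x}-\av{S_x}'$ unless $\eta_x=1$. Equations (\ref{V}) and (\ref{ineq}) now
give
\begin{equation}\label{site}
\E\big(\av{S_x}-\av{S_x}'\big)^{2k}
\le\kappa\Big(\sigma^2+\sigma\sqrt{\rho\chi^{\rm s}_p}+\rho\Big)\,.
\end{equation}

We next show that (\ref{cong}) and clustering imply
\begin{equation}\label{modulus}
\av{S_x}^2\simeq\av{S_x}'^{\,2}\,.
\end{equation}
(This step adapts to our limit an argument which Newman and Stein gave for pure
states \cite{NS24}.) Suppose that $\av O\simeq\av O'$ for a product $O$ of bond
variables near $x$, and let $g$ be another bond near $x$. Shifting $K_g$ by $1$ in
both systems multiplies the density of the disorder by a factor of bounded mean
square, so relations $\simeq$ survive the shift. With $\tau=\tanh1$, the shift
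replaces $\av O$ by
\[
\frac{\av O+\tau\av{OS_g}}{1+\tau\av{S_g}}\,.
\]
Solving for $\av{OS_g}$ and using (\ref{cong}), we obtain
$\av{OS_g}\simeq\av{OS_g}'$. By induction along a path,
$\av{S_yS_z}\simeq\av{S_yS_z}'$ for all $y$ and $z$ in a cube of fixed side $\ell$
placed at $x$.

Let $\mu$ and $\mu'$ be the vectors of the magnetizations in this cube, with the
scalar product normalized by $\ell^{-d}$. Then
\begin{align*}
&\ell^{-2d}\sum_{y,z}(\mu_y\mu_z-\mu'_y\mu'_z)^2
=|\mu|^4+|\mu'|^4-2(\mu\cdot\mu')^2\\
&\quad\ge\tfrac12|\mu-\mu'|^2|\mu+\mu'|^2
\ge\tfrac12\Big(\ell^{-d}\sum_y|\mu_y^2-\mu_y'^2|\Big)^2.
\end{align*}
Since $\mu_y\mu_z=\av{S_yS_z}-C_{yz}$, the upper limit of the mean of the first
expression is at most $6\ell^{-2d}\sum_{y,z}\limsup\E\,C_{yz}^2$. By clustering,
this vanishes as $\ell\to\infty$. The mean of the last bracket is
$\E|\av{S_x}^2-\av{S_x}'^{\,2}|+O(\ell/R)$, whose upper limit does not depend on
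$\ell$. This proves (\ref{modulus}).

A magnetization which keeps its modulus can reverse its sign only by a jump, and
Eq.~(\ref{site}) limits the rate of jumps. To make this precise, divide the whole
path into $2M$ steps of angle $\sigma=\pi/M$, and let $s_0,\dots,s_{2M}$ be the
successive values of $\av{S_x}$. The symmetry gives $s_{2M}=-s_0$, so
$s_is_{i+1}\le0$ for some $i$. Hence
\[
|s_0|\le\max_i|s_{i+1}-s_i|+\sum_i\big||s_{i+1}|-|s_i|\big|\,.
\]
At fixed $M$, the last sum tends to zero in the mean by (\ref{modulus}). Using
Jensen's inequality and then (\ref{site}),
\begin{align*}
q^k\le\E\,s_0^{2k}&\le\sum_i\E\,(s_{i+1}-s_i)^{2k}+o(1)\\
&\le\kappa\Big(\frac1M+\sqrt{\rho\chi^{\rm s}_p}\,\Big)+o(1)\,.
\end{align*}
We take the lower limit along the sequence and then let $M\to\infty$. Thus
(\ref{twostate}) holds for any ordered, clustering sequence which obeys
(\ref{cong}), and this proves (iii).

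If (ii) failed, both $\rho\chi^{\rm b}_p$ and $\rho\chi^{\rm s}_p$ would vanish
along a subsequence. The first fact gives (\ref{cong}), and the second then
contradicts (\ref{twostate}). If (i) failed, $\chi^{\rm s}_p+\chi^{\rm b}_p$ would
be bounded along a subsequence, which we may choose so that each $\E|C_{0y}|^p$
converges. The limits are summable by Fatou's lemma, so they vanish as
$|y|\to\infty$. Since $\E\,C^2\le(\E|C|^p)^{2/p}$, this subsequence is clustering,
in contradiction with (ii). The proof of the three statements is complete.

Inequality (\ref{ineq}) also has consequences in strictly zero field. Set
$\rho=0$, and let the primed system be antiperiodic: $S_f$ is replaced by $-S_f$
on the $L^{d-1}$ bonds crossing a hyperplane. All bonds are now probes, and
$\chi^{\rm b}_p$ is summed over the whole lattice. The hyperplane can be moved by
a spin inversion, so the law of $\delta_f$ depends only on the direction of $f$.
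Let $D_j$ be the average of $\E\,\delta_f^{2j}$ over the bonds. The difference
$F-F'$ is odd under a change of sign of the couplings crossing the hyperplane. The
Gaussian Poincar\'e inequality in these variables, together with (\ref{lip}),
gives $V\le\kappa L^{d-1}D_1$. As $D_1\le4$, Eqs.~(\ref{ineq}) and (\ref{cC})
imply
\begin{equation}\label{PAP}
D_1^k\le D_k\le\kappa\Big(L^{-1}+\sqrt{\chi^{\rm b}_p/L}\,\Big)\,.
\end{equation}
So if the periodic and antiperiodic states are incongruent, meaning that $D_1$
stays away from zero, then every $\chi^{\rm b}_p$ grows at least linearly in $L$.

A much thinner domain wall is enough to bound the decay exponents. Let $\zeta_p$
be the supremum of the $\gamma$'s for which $\E|C_{fg}|^p=O(r^{-\gamma})$
uniformly in $L$. Assume that for some $\epsilon>0$ and all large $L$ the mean
fraction of bonds with $|\delta_f|>\epsilon$ is at least $\epsilon/L$, as for a
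wall of dimension at least $d-1$. Then $\sup_p\zeta_p<\infty$.

Indeed, there is nothing to prove unless $\zeta_{p_0}>d$ for some $p_0$. In that
case (\ref{PAP}) gives $D_1=O(L^{-1/(2k_0)})$ with $k_0=2p_0-1$. Now take any $p$
and any $\gamma$ with $d<\gamma<\zeta_p$. We have $|\E\,\psi_f\psi_g|=O(D_k)$ by
Cauchy--Schwarz, and $|\E\,\psi_f\psi_g|=O(r^{-\gamma})$ by (\ref{offdiag}) and
(\ref{cC}). Summing the smaller of the two bounds gives
$\E\,\Psi^2=O(L^dD_k^{1-d/\gamma})$, and (\ref{signal}) then implies
\[
D_k^{1+d/\gamma}=O(V/L^d)=O\big(L^{-1-1/(2k_0)}\big)\,.
\]
The wall makes $D_k$ at least of order $1/L$. Hence $\gamma\le2dk_0$, whatever $p$
is.

Lower bounds on free energy fluctuations go back to Aizenman and Wehr \cite{AW}.
For incongruent spin glass states, variances of the order of the volume were
obtained in Refs.~\cite{ANSW,NS24}. These refer to a window in infinite-volume
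states, and cannot be set against the surface bound for a whole finite sample.
Equation (\ref{ineq}) holds in the finite sample itself, at the price of the term
$Y$. The use of orthogonal test functions is in the spirit of the higher order
Cram\'er--Rao bounds \cite{Bhatt}, and (\ref{PAP}) resembles the estimate on
touching percolation clusters in Ref.~\cite{AKN}.

We can now return to replica field theory. The comparison uses ordinary power
counting, on which nothing above depends. For even $p$, the moment $\E\,C_{xy}^p$
is the replica correlator $2^{-p}\av{O_xO_y}$ of
\[
O_x=\prod_{i=1}^p\big(S_x^{\alpha_i}-S_x^{\beta_i}\big)\,,
\]
with all $2p$ replicas distinct, and similarly for bonds. This operator is odd under
each exchange $\alpha_i\leftrightarrow\beta_i$. A product of fields
$\phi^{\alpha\beta}$ contributing to it must carry an index from each of the $p$
pairs, and so has at least $p/2$ factors. Around a massive or marginal RS saddle
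point, with propagators falling at least as fast as $r^{2-d}$, the $p$th moment
therefore falls at least as fast as $r^{-p(d-2)/2}$.

For $p=4$ the leading term is the square of the replicon propagator. Its sum is the
usual bubble, which is infrared finite for $d>4$ even at zero mass. The exponent
$2(d-2)$ is unchanged by irrelevant interactions above six dimensions, and a
correction of order $6-d$ cannot bring it down to $d-1$ just below six. Larger $p$
gives the same conflict for every $d>2$. Statement (i) thus excludes an RS solution
which stays under perturbative control as $\rho\to0$, at any temperature where
$q_0>0$. Unlike the arguments of Refs.~\cite{T05,T07}, it does not need the sign of
any vertex or sum of graphs. A marginal construction such as those of
Refs.~\cite{BM79,Cirano} can describe this limit only if it acquires anomalous
dimensions large enough to keep the exponents of {\em all\/} these operators at or
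below $d-1$.

Both of the established pictures pass the test. With RSB the connected correlations
do not decay at all. In the droplet theory, rare thermally active droplets make every
moment of $C_{xy}$ decay as $r^{-\theta}$, with $\theta\le(d-1)/2$ \cite{FH88}. This
decay is cut off at $\xi\sim\rho^{-1/(d-2\theta)}$, which gives
$\rho\chi^{\rm s}_p\sim\xi^\theta$, in agreement with (\ref{twostate}). The
saturation of the exponents with $p$, which that theory derives from its scaling
hypothesis, is here seen to follow from the existence of order alone.

In summary, spin glass order in any finite dimension requires connected correlations
whose moments are all nonsummable as the symmetry breaking field is removed. The
perturbative instability found near $T_c$ is thereby replaced by an exact obstruction
in the whole ordered phase. We have not proved that such a phase exists, nor have we
decided between droplets and RSB. Statements (i)--(iii) use Gaussian bonds and a dilute
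field, and a uniform field is not covered. In strictly zero field, Eq.~(\ref{PAP}) is
unconditional, while the bound on the $\zeta_p$'s assumes the domain wall described
above. Within these limits, if the droplet picture is correct in some dimension, its
correlations cannot be those of a weakly fluctuating replica symmetric field theory.

\end{document}
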